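# A deterministic truthful efficient polynomial time approximation scheme for scheduling on uniformly related machines

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study scheduling on uniformly related machines whose speeds are known only to their owners. Truthful approximation schemes exist for this problem, but the degree of their running time grows with $1/\varepsilon$. We give a deterministic truthful efficient polynomial time approximation scheme (EPTAS) for minimizing the makespan, or any $\ell_p$ norm of the completion times. The schedule and the payments are computed in time $2^{\mathrm{poly}(1/\varepsilon)}$ times a fixed polynomial in the input length. The scheme combines intervals of forbidden work with the shifting technique. Together with a refinement of the job classes by quantiles, these let small integer programs determine exactly which interval of a geometric grid contains the unrounded work of each machine. We also show that maximizing the minimum completion time has no EPTAS, truthful or not, unless FPT = W[1].

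## 1 Introduction

An instance of scheduling on uniformly related machines consists of $n$ jobs with positive integer sizes $p_1,\dots,p_n$ and $m\ge2$ machines with positive rational speeds $s_1,\dots,s_m$. A schedule assigns every job to one machine. The *work* $W_i$ of machine $i$ is the total size of its jobs, and its *completion time* is $C_i=W_i/s_i$. The three classical goals are to minimize the makespan $\max_i C_i$, to minimize the $\ell_p$ norm of $(C_1,\dots,C_m)$, and to maximize $\min_i C_i$.

Archer and Tardos [3] introduced the strategic version, which has become a central example in single-parameter mechanism design. The jobs are public, but each machine belongs to an agent who alone knows its cost $1/s_i$ per unit of work. The agents submit bids $b_i$ for these costs, and a mechanism chooses a schedule and payments. It is *truthful* if bidding $b_i=1/s_i$ always maximizes the payment to agent $i$ minus $W_i/s_i$. An algorithm admits truthful payments exactly when it is *monotone*, meaning that $W_i$ never increases when $b_i$ increases and the other bids stay fixed [3]. The basic question is whether monotonicity makes approximation computationally harder.

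A polynomial time approximation scheme (PTAS) finds, for each fixed $\varepsilon>0$, a solution within a factor $1+\varepsilon$ of the optimum in polynomial time. It is *efficient* (an EPTAS) if its running time on an input $I$ is $f(1/\varepsilon)\cdot|I|^{O(1)}$, where $f$ is computable and the exponent does not depend on $\varepsilon$. We use the term *efficient time* for the bound $2^{\mathrm{poly}(1/\varepsilon)}\cdot|I|^{O(1)}$.

We give a deterministic truthful scheme that runs in efficient time, for the makespan and for every $\ell_p$ norm. Neither polynomial in the time bound depends on $p$. To our knowledge, no truthful EPTAS was known for these problems, even with randomization. Under the Exponential Time Hypothesis, the dependence on $\varepsilon$ for the makespan is optimal up to the degree of the polynomial in the exponent [5]. For the third goal we prove that even a non-truthful EPTAS would imply FPT = W[1].

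Without incentives, the makespan has a PTAS due to Hochbaum and Shmoys [14] and an EPTAS due to Jansen [15]. For $\ell_p$ norms, a PTAS was given by Epstein and Sgall [11] and an EPTAS by Epstein and Levin [9]. Maximizing the minimum has an EPTAS on identical machines [19, 1] and a PTAS on related machines [4, 11].

With incentives, Archer and Tardos [3] gave a randomized 3-approximation for the makespan. Deterministic ratios of 5 and 3 followed [2, 18], as did a fully polynomial scheme for a constant number of machines [2]. Dhangwatnotai, Dobzinski, Dughmi and Roughgarden [7] obtained a PTAS that is truthful in expectation. The closest results to ours are the deterministic truthful PTAS of Christodoulou and Kovács [6] for the makespan, and that of Epstein, Levin and van Stee [10] for all three goals. These schemes optimize exactly over a family of structured schedules and hand out the job sets in sorted order, and we do the same. Their dynamic programs record exact job counts for many size classes at once, which puts $1/\varepsilon$ in the exponent of $n$. The known EPTAS's avoid this by solving integer programs over rounded sizes. Rounding, however, hides small changes in the true work, and any increase at all violates monotonicity.

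**Outline.** We divide the possible works into geometric *levels*. Section 2 shows that monotonicity follows if we control the exact level of every true work. To gain this control we adapt the method of Epstein and Levin [9]. They forbid intervals of work, apply the shifting technique of [13], and join sub-problems of bounded work ratio by a dynamic program that passes on the total size of the unscheduled jobs.

Their wide forbidden intervals are paid for by averaging the objective, which is not possible for the makespan. We use narrow intervals around the borders of the levels, and forbid them only to machines that hold small jobs. The levels of the other machines are fixed by a quantile argument (Section 3). Shifting locates cuts at which job counts can be rounded (Section 4), so that the dynamic program has few states (Section 5). Section 6 contains the hardness result. Routine proofs are deferred to the Appendix.

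## 2 Preliminaries

Assume that $1/\varepsilon$ is a positive integer, and put
$$\delta=\varepsilon/1000,\qquad \alpha=1+\delta,\qquad \Lambda=\alpha^{100},\qquad P=\textstyle\sum_j p_j .$$
The *level* $\mathrm{lev}(x)$ of $x>0$ is the integer $k$ with $\Lambda^{k-1/2}\le x<\Lambda^{k+1/2}$. The numbers $\Lambda^{k+1/2}$ are the *borders*. For every border $z$, the interval $[\alpha^{-5}z,\alpha^5z]$ is *forbidden*.

A *partition* divides the jobs into at most $m$ non-empty *bags*. Its *profile* $k=(k_1,\dots,k_m)$ lists the levels of the works of the bags in non-increasing order, padded with $-\infty$. For rational $\lambda>1$ and $0<\beta_1\le\dots\le\beta_m$, let
$$\mathrm{cost}(k)=\sum_i\beta_i\lambda^{k_i},\qquad \mathrm{code}(k)=\sum_i(m+1)^{k_i},$$
where entries $-\infty$ contribute zero. Different profiles have different codes.

**Definition 1** *A set $\Pi$ of profiles, depending only on the jobs, $m$ and $\varepsilon$, is* good *if the following hold.*

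*(a) For every partition with profile $k$, some $k'\in\Pi$ has $k'_i\le k_i+2$ for all $i$.*

*(b) Given $\lambda$ and $\beta$, the member of $\Pi$ that lexicographically minimizes $(\mathrm{cost},\mathrm{code})$ can be found in efficient time.*

*(c) Given only the jobs, $m$, $\varepsilon$ and $k\in\Pi$, a deterministic algorithm constructs in efficient time a partition whose profile is exactly $k$.*

**The mechanism.** Fix $\lambda>1$ independently of the bids. Rank the machines by non-decreasing bid, breaking ties by index. If the machine of rank $i$ bids $b$, set $\beta_i=\lambda^{\mathrm{lev}(b)}$. Find a profile by (b) and a partition by (c). Give the bag with the $i$-th largest work, if there is one, to the machine of rank $i$.

**Lemma 2** *If $\Pi$ is good, this algorithm is monotone.*

**Proof.** The partition depends on the bids only through $\beta$. Let one machine raise its bid. We can pass from its old rank and bid level to the new ones by steps of two kinds. In the first, it exchanges ranks with the next machine, which has the same bid level. In the second, it keeps its rank and its bid level rises, to at most that of the next machine.

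A step of the first kind does not change the partition, so the work does not increase.

In a step of the second kind, a single coefficient $\beta_i$ increases to $\beta_i'$. Let $k$ and $k'$ be the profiles chosen before and after. Adding their optimality inequalities gives
$$(\beta'_i-\beta_i)(\lambda^{k'_i}-\lambda^{k_i})\le0,$$
so $k'_i\le k_i$. If $k'_i<k_i$, the work decreases, because the levels are disjoint intervals. If $k'_i=k_i$, the difference between the costs of $k$ and $k'$ is the same before and after the step, and is therefore zero. Both choices were then decided by the code, so $k=k'$ and the partition is unchanged. ∎

**Lemma 3** *Let $\Pi$ be good, and let $p\ge1$ be rational or $p=\infty$. For a suitable $\lambda$, the algorithm is a $(1+\varepsilon)$-approximation for the $\ell_p$ norm. The schedule and truthful payments can be computed in efficient time, and truthful agents have non-negative utility.*

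It remains to construct a good set. We will distribute small objects several times by the following standard rule.

**Observation 4** *Place objects of total size $Z$ consecutively on $[0,Z)$. Divide $[0,Z)$ into consecutive half-open segments, whose lengths we call quotas. Give each object to the segment containing its left endpoint. Then the total received by a segment differs from its quota by at most the largest size of an object that meets the segment.*

**Gluing step.** A *base* is an integer power $L_0$ of $\Lambda$ with $\delta P/(2n^2)\le L_0<P$. We try every base. Each job larger than $\delta L_0$ becomes an *item*. In the spirit of [1], we glue the other jobs into items in order of index, closing an item as soon as its size exceeds $\delta L_0$. A remainder of size at most $\delta L_0$ is attached to the first item. All items now have size greater than $\delta L_0$.

**Rounding step.** Let $\mu=\delta^2L_0$. The *weight* of an item is its size rounded up to a power of $\alpha$, and then up to a multiple of $\mu$. The weight of a bag is the sum of the weights of its items. Thus
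$$\text{work}\le\text{weight}\le\alpha^2\cdot\text{work}.$$
Items of equal weight $\sigma$ form *class* $\sigma$, which we order by size, with ties broken in a fixed way. At most $2+\log_\alpha(y/x)$ classes have their weight in $(x,y]$.

The *window* of a number $L$ is $(\delta L,L]$. It contains at most $d=2+\lceil\log_\alpha(1/\delta)\rceil$ classes. Finally, $H$ denotes the smallest power of $\Lambda$ that is at least $\delta^{-2}$.

## 3 Computing exact levels when the weight ratio is bounded

The BLOCK problem has the following input.

1. Powers $L,L'$ of $\Lambda$ with $H\le L'/L\le H^{d+1}$.
2. A set $Q$ of items with weights in $(\delta L,L']$. Its non-empty classes $\sigma$ have $n_\sigma$ items each.
3. Multiples $B,A$ of $\mu$. Here $B$ is the total weight of the items passed on by earlier blocks. These items have weight at most $\delta L$ each and are called *sand*. The total weight to be passed on to later blocks is $A$.
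4. Integers $0\le r'\le r\le m$. The block must form $r-r'$ bags, for the ranks $r'+1,\dots,r$.

A *type* is a pair $(a,g)$ of a non-negative integer vector $a$, indexed by the classes of $Q$, and an integer $g\ge0$. We require its *nominal weight* $w=\sum_\sigma\sigma a_\sigma+g\delta L$ to lie in $[\alpha^{-20}L,\alpha^{22}L']$.

If $g=0$, the type is *rigid*. It describes a bag with $a_\sigma$ items of each class $\sigma$ and no sand. If $g\ge1$, the type is *soft*, and the bag also has a quota of sand between $(g-1)\delta L$ and $g\delta L$. We allow a soft type only if
$$\mathrm{lev}(\alpha^{-5}w)=\mathrm{lev}(\alpha^2w).$$

Associate with each type the vector consisting of $a$, $g$, an indicator of being soft, and a unit vector that records $\mathrm{lev}(w)\in[\mathrm{lev}(L),\mathrm{lev}(L')]$. These vectors have dimension $D\le\mathrm{poly}(1/\varepsilon)$, and their entries are at most $K=\lceil2H^{d+1}/\delta\rceil\le2^{\mathrm{poly}(1/\varepsilon)}$. As in [15], we use a theorem of Eisenbrand and Shmonin [8]: a non-negative integer combination of vectors from a subset of $\{-K,\dots,K\}^D$ can be rewritten as such a combination of at most $\nu=\lceil2D\log_2(4DK)\rceil$ vectors of that subset.

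**Slices.** The type of a rigid bag need not determine the level of its work. We therefore subdivide the classes. Fix a set $\mathcal T$ of at most $\nu$ types. Give the $j$-th smallest item of class $\sigma$ in $Q$ the *position* $j/n_\sigma$. For $x\in(0,1]$, let $q_\sigma(x)$ be the size of item number $\lceil xn_\sigma\rceil$. For each rigid type $(a,0)\in\mathcal T$, define
$$F_a(x)=\sum_\sigma a_\sigma q_\sigma(x).$$

This is a non-decreasing, left-continuous step function with values in $[\alpha^{-2}w,w]$, so its level changes at most once. Hence $(0,1]$ splits into at most $\nu+1$ *slices* $(\xi_{l-1},\xi_l]$, on each of which every $F_a$ has a constant level. The *cell* $(\sigma,l)$ consists of the items of class $\sigma$ whose position is in slice $l$. Let $n_{\sigma,l}$ be its cardinality.

**Claim 5** *Consider a bag of rigid type $(a,0)\in\mathcal T$ whose items all have positions in slice $l$. The level of its work is the level of $F_a$ on that slice.*

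**Proof.** Let $x$ and $x'$ be the smallest and largest positions in the bag. The work is between $F_a(x)$ and $F_a(x')$, and these have the same level. ∎

A *pattern* consists of a set $\mathcal T$ and a list of $E\le\nu(\nu+1)$ *exceptional bags* of rigid types. Each exceptional bag is specified by the number of items it takes from each cell. In the order of the list, these bags take the first available items of each cell, so their works are known exactly. Let $e_{\sigma,l}$ be the total number they take from cell $(\sigma,l)$.

For each pattern we write an integer program. The variable $y_{a,l}$ counts the bags of rigid type $(a,0)\in\mathcal T$ that lie within slice $l$. The variable $x_{a,g}$ counts the bags of soft type $(a,g)\in\mathcal T$. The variable $z_\sigma$ counts the items of class $\sigma$ that are passed on, and $S$ is the weight of sand used. All of $x,y,z$ and $S/\mu$ are non-negative integers.

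$$e_{\sigma,l}+\sum_a a_\sigma y_{a,l}\le n_{\sigma,l}\qquad\forall\sigma,l\tag{1}$$
$$\sum_l\Big(e_{\sigma,l}+\sum_a a_\sigma y_{a,l}\Big)+\sum_{a,g}a_\sigma x_{a,g}+z_\sigma=n_\sigma\qquad\forall\sigma\tag{2}$$
$$\delta L\sum_{a,g}(g-1)x_{a,g}\le S\le\delta L\sum_{a,g}g\,x_{a,g}\tag{3}$$
$$E+\sum_{a,l}y_{a,l}+\sum_{a,g}x_{a,g}=r-r'\tag{4}$$
$$S\le B,\qquad A=B-S+\sum_\sigma\sigma z_\sigma,\qquad z_\sigma=0\quad\forall\sigma>\delta L'.\tag{5}$$

A *solution* of BLOCK is a pattern together with a feasible point of its program. It *announces* a level for each of its bags. An exceptional bag gets its true level, a bag within a slice gets the level in Claim 5, and a soft bag gets the level of its nominal weight. All announced levels lie in $[\mathrm{lev}(L),\mathrm{lev}(L')]$. Sorting them into the ranks $r'+1,\dots,r$ defines the cost and the code of the solution.

**Lemma 6** *Suppose that $r-r'$ bags are given, each consisting of items of $Q$ and possibly sand, such that:*

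- *every weight is in $[\alpha^{-20}L,\alpha^{20}L']$;*
- *no bag containing sand has its weight in a forbidden interval;*
- *the total weight $S$ of their sand and the numbers $z_\sigma$ of unused items satisfy (5).*

*Then BLOCK has a solution whose bags can be matched with the given ones so that a given bag of weight $v$ is matched to a bag of announced level at most $\mathrm{lev}(\alpha^2v)$.*

**Proof.** Round the sand of each bag up to a multiple $g\delta L$. This gives a nominal weight $w$ with $v\le w\le v+\delta L\le\alpha^2v$. If $g\ge1$, then $[\alpha^{-5}w,\alpha^2w]\subseteq[\alpha^{-5}v,\alpha^4v]$ contains no border, because $v$ is not forbidden. So every bag has an allowed type, and (3) holds.

By the Eisenbrand–Shmonin theorem, we can replace this multiset of types by one that uses a set $\mathcal T$ of at most $\nu$ types and has the same sum of associated vectors. This preserves the number of items used from each class, both bounds in (3), and the number of nominal weights on each level. Match old and new bags whose nominal weights have equal levels.

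Let $N_a$ be the multiplicity of the rigid type $(a,0)$. Put $\Delta_l=\xi_l-\xi_{l-1}$ and $y_{a,l}=\lfloor\Delta_lN_a\rfloor$. Since $\sum_a a_\sigma N_a\le n_\sigma$,
$$\sum_a a_\sigma y_{a,l}\le\lfloor\Delta_ln_\sigma\rfloor\le\lfloor\xi_ln_\sigma\rfloor-\lfloor\xi_{l-1}n_\sigma\rfloor=n_{\sigma,l}.$$

At most $\nu+1$ bags of each rigid type remain, and each class has enough items left for them. Choose such items, and list these bags as exceptional with the resulting cell counts. Then (1)–(5) hold. An announced level never exceeds the level of the nominal weight, which proves the lemma. ∎

**Claim 7** *In efficient time we can find a solution of BLOCK that lexicographically minimizes $(\mathrm{cost},\mathrm{code})$, or report that there is none. The same holds for finding a solution with prescribed announced levels.*

## 4 Shifting the cuts and clearing the forbidden intervals

Consecutive blocks share the classes of one window. Listing all ways to divide these classes could take about $n^d$ steps, so we permit only some of them. Let
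$$R=\lceil n^{1/d}\rceil,\qquad T=1+\lceil\log_2n\rceil,\qquad\gamma=\frac{\delta^2}{4RT}.$$
A number of items of a class is *admissible* if it is zero, the cardinality of the class, or a smaller number of the form $\lfloor(1+\gamma)^t\rfloor$ for an integer $t\ge0$. Every count $u$ can be raised to an admissible count that is at most $(1+\gamma)u$.

**Definition 8** *A partition of the items of a base $L_0$ is* structured *if there are powers $L_0<L_1<\dots<L_h$ of $\Lambda$ with $H\le L_{j+1}/L_j\le H^{d+1}$, and a division of the bags into possibly empty blocks $0,\dots,h-1$, with the following properties.*

*(i) A bag of block $j$ has weight in $[\alpha^{-20}L_j,\alpha^{20}L_{j+1}]$, and each of its items has weight at most $L_{j+1}$.*

*(ii) For every class in the window of $L_j$, the number of its items in blocks $j$ and higher is admissible.*

*(iii) If a bag of block $j$ contains sand, that is, an item of weight at most $\delta L_j$, then its weight is not in a forbidden interval.*

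**Lemma 9** *For every partition of the jobs there are a base and a structured partition whose bags map injectively to the original bags, such that the weight of each bag is at most $\alpha^{122}$ times the work of its image.*

**Proof.** We modify the partition in four steps.

*Step 1: preparing the largest bag.* Choose a bag of maximum work $W$ and call it the *top* bag. Merge into it all bags of work at most $\delta W/n$. Next, merge into it bags of work at most $\delta W$, one at a time, until one of the following holds:

- (A) its work lies in $[\Lambda^k,\alpha\Lambda^k]$ for some integer $k$;
- (B) every bag has work greater than $\delta W$.

The first phase, and each later merge, multiplies its work by at most $\alpha$. So the second phase cannot skip an interval in (A), and the final work is at most $\alpha^2\Lambda W=\alpha^{102}W$.

Let $L_0$ be the largest power of $\Lambda$ strictly below the minimum work. That minimum exceeds $\delta W/n\ge\delta P/n^2$, so $L_0$ is a base.

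*Step 2: passing to items.* Apply Observation 4 to the glued items, treating the remainder as a separate object. The quota of a bag is the total size of its jobs of size at most $\delta L_0$. Then move the remainder to the item to which it is attached. Each work changes by at most $3\delta L_0$. Thus the weight of each bag is between $\alpha^{-4}$ and $\alpha^5$ times its work after Step 1.

*Step 3: shifting.* All choices in this step refer to the weights at its start. Let $V(x)$ be the total weight of the bags heavier than $x$, and put $x_t=H^tL_0$. Let $t^*$ be the largest $t\ge1$ with $V(x_{t+1})>0$, or $0$ if there is none. From $H^{t^*}\le2P/L_0\le4n^2/\delta$ we get $t^*\le T$. There are at most $n$ bags, so
$$\prod_{t=1}^{t^*}\frac{V(x_t)}{V(x_{t+1})}\le n .$$

Every factor is at least $1$. Hence, for some residue $\eta$ modulo $d$, all factors with $t\equiv\eta$ are at most $R$. Call the corresponding numbers $x_t$ *cuts*. Every cut $L$ satisfies
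$$V(L)\le R\cdot V(HL)\quad\text{and}\quad V(HL)>0.\tag{6}$$

Let $L_1,\dots,L_{h-1}$ be the cuts, and let $L_h=x_{t^*+2}$. No bag is heavier than $L_h$, and consecutive ratios lie in $[H,H^{d+1}]$. Block $0$ consists of the bags of weight at most $L_1$. For $j\ge1$, block $j$ consists of those with weight in $(L_j,L_{j+1}]$. Bags keep their blocks from now on. The weight of the top bag is within a factor $\alpha^9$ of the maximum, so by (6) it exceeds every cut.

Consider a cut $L$ and a class $\sigma$ in its window. Let $u_\sigma$ be the number of its items in bags heavier than $L$. Mark at most $\gamma u_\sigma$ of its other items, so that adding them gives an admissible count. A bag containing a marked item is *touched* by $L$, and its weight lies in $(\delta L,L]$. The cut marks at most $\gamma V(L)/(\delta L)$ items. Therefore the bags it touches have total weight at most $\gamma V(L)/\delta$.

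From each bag touched by $L$, remove the marked items and all items of weight at most $\delta L$. Discard the bag if it becomes empty. Otherwise its weight still exceeds $\delta L$, and so remains in the range of its block.

The removed items go to the bags heavier than $HL$ that no cut touches. A touched bag heavier than $HL$ belongs to a cut greater than $HL$, so such bags have total weight at most $T\gamma V(HL)/\delta\le V(HL)/2$. The receiving bags therefore have total weight at least $V(HL)/2$. Apply Observation 4 with quotas proportional to their weights. By (6), a bag of weight $v$ receives from this cut at most
$$\frac{2\gamma R}{\delta}\,v+L=\frac{\delta}{2T}\,v+L .$$
Summed over the cuts $L<v/H$, this is at most $\delta v/2+2v/H\le\delta v$.

The moves made for a cut $L$ establish (ii) at $L$. The other cuts do not disturb this. A lower cut moves only items of weight at most $\delta L$, and a higher cut moves items only between blocks above $L$. At $L_0$ and $L_h$, property (ii) is trivial.

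A bag of block $j$ now has weight in $[\alpha^{-4}L_j,\alpha L_{j+1}]$, and its weight exceeds $L_j$ if $j\ge1$. Its items still have weight at most $L_{j+1}$.

*Step 4: clearing the forbidden intervals.* In case (B), all weights after Step 2 are at most $2W\le4L_0/\delta\le HL_0$. There are then no cuts. The only block is block $0$, which has no sand, so (iii) holds.

Assume case (A). Order the bags by block, and within a block by non-decreasing current weight, except that the top bag comes last. Each bag is at most $\alpha^{10}$ times as heavy as its successor. Process the bags in this order. A bag first accepts the items handed over by its predecessor. Then, as long as its weight is forbidden and it contains sand, it hands over one item of sand. Such an item is also sand for the successor.

We show by induction that a bag whose weight after Step 3 is $v$ accepts at most $14\delta v$. Given this, it hands over at most
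$$(1-\alpha^{-10})(1+14\delta)v+\delta v\le12\delta v .$$
The first term bounds the distance to the lower end of the forbidden interval. The second bounds one item of sand, since sand occurs only in blocks $j\ge1$, where $L_j<v$. As $12\alpha^{10}\le14$, the induction continues. In particular, every weight changes by a factor in $[\alpha^{-14},\alpha^{14}]$.

After accepting its items, the top bag has weight in $[\alpha^{-4}\Lambda^k,\alpha^{21}\Lambda^k]$. This is not forbidden, so it hands over nothing. Thus (i) and (iii) hold. An item that crosses a cut $L$ in this step has weight at most $\delta L$, so (ii) is preserved.

Over the four steps, a bag grows by a factor of at most $\alpha^{102+5+1+14}=\alpha^{122}$. ∎

## 5 Dynamic programming over the blocks

For each base $L_0$ we build an acyclic graph. A vertex is a tuple $(L,u,B,r)$, where:

- $L\in[L_0,2H^2P]$ is a power of $\Lambda$;
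- $u$ gives an admissible count for each class in the window of $L$;
- $B\in[0,2P]$ is a multiple of $\mu$, and $r\in\{0,\dots,m\}$.

Let $X(L,u)$ consist of all items heavier than $L$ and the first $u_\sigma$ items of each class $\sigma$ in the window of $L$. The vertex represents a state in which $r$ bags are still to be formed, from $X(L,u)$ and sand of weight $B$.

There is an arc from $(L,u,B,r)$ to $(L',u',A,r')$ if $H\le L'/L\le H^{d+1}$, $r'\le r$, and BLOCK has a solution for these parameters and $Q=X(L,u)\setminus X(L',u')$. Note that $X(L',u')\subseteq X(L,u)$, because $\delta L'\ge L$. A *source* has $L=L_0$, $B=0$ and all items in $X(L,u)$. A *sink* has $X(L,u)=\emptyset$ and $B=r=0$.

**Claim 10** *The graphs of all bases can be constructed in efficient time.*

A *plan* is a path from a source to a sink, together with a solution of BLOCK for every arc. An arc from $L$ to $L'$ announces levels in $[\mathrm{lev}(L),\mathrm{lev}(L')]$, and later arcs use smaller ranks. So the announced levels, listed by rank and padded with $-\infty$, form a non-increasing vector. Its cost and code are the sums of those of the arcs. Let $\Pi$ be the set of these vectors, over all bases and plans. The bids play no part in this definition.

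**Lemma 11** *From a plan we can construct, in efficient time, a partition of all jobs in which the work of every bag has its announced level.*

**Proof.** The sets $Q$ along the path partition the items. For each arc, fill first the exceptional bags, then the bags within slices, and then the soft bags, using items of $Q$. Constraints (1) and (2) make this possible. The exceptional bags have their announced levels by definition, and the other rigid bags have them by Claim 5.

By (3), we can give each soft bag a quota in $[(g-1)\delta L,g\delta L]$ so that the quotas of an arc sum to its value $S$. Since $B=0$ at both ends of the path, (5) shows that the sum of all quotas equals the total weight of the items passed on. Order these items and the soft bags by arc, and apply Observation 4 to the weights.

The inequality $S\le B$ says that the quotas up to and including an arc sum to at most the weight passed on from the sets $Q$ of strictly earlier arcs. Thus the segment of a bag on an arc that starts at $L$ meets only items from earlier arcs. By (5), these have weight at most $\delta L$.

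A soft bag of nominal weight $w$ therefore ends with weight in $[w-2\delta L,w+\delta L]$. As $L\le\alpha^{20}w$, this range is contained in $[\alpha^{-3}w,\alpha^2w]$. Its work lies in $[\alpha^{-5}w,\alpha^2w]$, which is contained in a single level by the condition on soft types. ∎

**Lemma 12** *The set $\Pi$ is good.*

**Proof.** For (a), take the structured partition of Lemma 9. The windows of $L_0,\dots,L_h$ are disjoint, and exchanging items within a class changes no weight. So we may assume that, for each class in the window of $L_j$, its items in blocks $j$ and higher are its first ones. Let $u^j$ list their numbers. Let $r_j$ be the number of bags in these blocks, and $B_j$ the total weight of their items of weight at most $\delta L_j$.

By (i) and (ii), $(L_j,u^j,B_j,r_j)$ is a vertex, and $X(L_j,u^j)$ is exactly the set of items heavier than $\delta L_j$ in blocks $j$ and higher. The first of these vertices is a source and the last is a sink.

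Consider $Q=X(L_j,u^j)\setminus X(L_{j+1},u^{j+1})$. It contains all items of block $j$ other than sand. Its remaining items lie in higher blocks and have weight at most $\delta L_{j+1}$. They and the unused sand make up $B_{j+1}$, so (5) holds. By (i) and (iii), Lemma 6 applies to every block.

We obtain a plan whose bags map injectively to the original bags. A bag whose image has work $W$ has announced level at most $\mathrm{lev}(\alpha^{124}W)\le\mathrm{lev}(W)+2$. Sorting preserves these inequalities, which proves (a).

For (b), label each arc with its minimum pair $(\mathrm{cost},\mathrm{code})$, using Claim 7. Then compute a lexicographically shortest path from a source to a sink, over all bases.

For (c), use only the sources in which $r$ is the number of finite entries of $k$. Keep an arc only if it has a solution announcing the levels $k_{r'+1},\dots,k_r$. Since $k\in\Pi$, some path to a sink remains. Choose one by a fixed rule and apply Lemma 11. This computation does not read the bids. ∎

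Lemmas 2, 3 and 12 give our main result.

**Theorem 13** *Minimizing the makespan on uniformly related machines, and minimizing the $\ell_p$ norm of the completion times for any rational $p\ge1$, have deterministic truthful $(1+\varepsilon)$-approximation mechanisms. The schedule and the payments are computed in time $2^{\mathrm{poly}(1/\varepsilon)}\cdot|I|^{O(1)}$.*

## 6 Ruling out an EPTAS for maximizing the minimum

Lemma 9 may empty some bags, which is not acceptable when the goal is to maximize $\min_iC_i$. We show that no other method can give an EPTAS for this goal, unless FPT = W[1].

In UNARY BIN PACKING we are given positive integers $w_1,\dots,w_N$ and $Z$ in unary. The question is whether the numbers $w_i$ fit into $\kappa$ bins of capacity $Z$. This problem is W[1]-hard with parameter $\kappa$ [16]. Put $M=\sum_iw_i$, and assume $Z\le M$ and $\kappa\le N$. Our reduction encodes labels as digits, as is usual for numerical partition problems [12].

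**The instance.** There are layers $M+N,\dots,1,0$. Going down from the highest layer, each number $w_i$ receives one *head* layer followed by $w_i$ *body* layers. Layer $0$ is left over. We use the labels $\mathsf s,\mathsf o,\mathsf a_1,\dots,\mathsf a_\kappa,\mathsf c_1,\dots,\mathsf c_\kappa$, identified with the integers $1,\dots,2\kappa+2$. For each bin $j$, a layer $t\ge1$ has the following triples:

- $(\mathsf a_j;\mathsf a_j,\mathsf o)$, in every layer;
- $(\mathsf s;\mathsf c_j,\mathsf o)$, if it is a head layer;
- $(\mathsf c_j;\mathsf a_j,\mathsf c_j)$, if it is a body layer.

Let $\Omega=9^{2\kappa+4}$ and $\varepsilon=1/(9\Omega)$. For each triple $(x;y,z)$ of layer $t$, create $M$ machines of speed
$$6^{t-1}\big(8\Omega+6\cdot9^x+9^y+9^z+2\big).$$
Each of them has a *primary slot* of kind $(t,x)$ and two *secondary slots* of kinds $(t-1,y)$ and $(t-1,z)$.

For every slot, create one job of the same kind. A job of kind $(t,x)$ has size $6^t(\Omega+9^x)$ if it is *light* and $6^t(\Omega+9^x+1)$ if it is *heavy*. The numbers of heavy jobs are as follows.

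- A kind $(t,\mathsf s)$ has one heavy job fewer than it has primary slots.
- Any other kind with primary slots has as many heavy jobs as primary slots.
- Each kind $(0,\mathsf a_j)$ has $Z$ heavy jobs.
- In the remaining kinds, all jobs are heavy.

The instance has polynomial encoding length.

**Claim 14** *If $\min_iC_i\ge1-\varepsilon$, then every machine receives exactly three jobs, whose kinds are those of its slots. Moreover, its primary job is heavy or both of its secondary jobs are heavy. Conversely, every schedule of this form has $\min_iC_i\ge1$.*

**Theorem 15** *Unless FPT = W[1], maximizing $\min_iC_i$ on uniformly related machines has no EPTAS.*

**Proof.** Suppose that a schedule has value at least $1-\varepsilon$. Call a machine *active* if its primary job is light. By Claim 14, an active machine has two heavy secondary jobs.

The head layer of $w_i$ has an active machine with some triple $(\mathsf s;\mathsf c_j,\mathsf o)$. Put $w_i$ in this bin $j$. In a kind with as many heavy jobs as primary slots, the number of heavy jobs in secondary slots equals the number of light jobs in primary slots. Going down through the layers, it follows that each of the $w_i$ body layers has an active machine with triple $(\mathsf c_j;\mathsf a_j,\mathsf c_j)$.

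Now apply the same equality to the kinds $(t,\mathsf a_j)$. By downward induction, the number of heavy jobs of kind $(t,\mathsf a_j)$ in secondary slots is at least the number of active machines with triple $(\mathsf c_j;\mathsf a_j,\mathsf c_j)$ above layer $t$. At $t=0$, this shows that the numbers in bin $j$ sum to at most $Z$.

Conversely, take a packing. If $w_i$ is in bin $j$, select one machine $(\mathsf s;\mathsf c_j,\mathsf o)$ in its head layer and one machine $(\mathsf c_j;\mathsf a_j,\mathsf c_j)$ in each of its body layers. In each layer $t\ge1$, also select as many machines $(\mathsf a_j;\mathsf a_j,\mathsf o)$ as there are selected machines $(\mathsf c_j;\mathsf a_j,\mathsf c_j)$ above $t$. This number is at most $M$.

Give heavy secondary jobs to the selected machines and heavy primary jobs to the others. Each kind $(t,\mathsf s)$ has one selected primary slot. Every other kind with primary slots has equally many selected primary and secondary slots. Each kind $(0,\mathsf a_j)$ needs at most $Z$ heavy jobs. So the heavy jobs suffice, and filling the other slots with the remaining jobs of their kinds gives value at least $1$.

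Thus a $(1+\varepsilon)$-approximation decides the bin packing instance. Since $\varepsilon$ depends only on $\kappa$, an EPTAS would imply FPT = W[1]. ∎

## A Deferred proofs

### A.1 Proof of Lemma 3

Let $\bar p=\min\{p,m/\delta\}$. Choose a rational $\lambda$ such that $p'=\log_\Lambda\lambda$ lies in $[\bar p,\bar p+\delta/m]$. This takes time polynomial in the input length and $1/\delta$, and does not use the bids. We have $|1/p-1/p'|\le\delta/m$. On $\mathbb R^m$, one of the norms $\ell_p$ and $\ell_{p'}$ dominates the other, and it does so by a factor of at most $m^{\delta/m}\le\Lambda$.

Replace every work and every bid $x$ by $\Lambda^{\mathrm{lev}(x)}$. Each completion time changes by a factor in $[\Lambda^{-1},\Lambda]$. For a given partition, the sorted assignment minimizes the $\ell_{p'}$ norm of the modified completion times, by the rearrangement inequality. Its value is $\mathrm{cost}(k)^{1/p'}$.

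By (a) and (b), this value for the chosen profile is at most $\Lambda^2$ times its value for any partition. The approximation ratio is therefore at most $\Lambda^4$ for $\ell_{p'}$. For $\ell_p$ it is at most $\Lambda^5\le e^{\varepsilon/2}\le1+\varepsilon$.

Fix the other bids, and let $W_i(x)$ be the work of machine $i$ when it bids $x$. Archer and Tardos [3] prove that if $W_i$ is non-increasing and has a finite integral, then the payment
$$b_iW_i(b_i)+\int_{b_i}^\infty W_i(x)\,dx$$
is truthful and gives truthful agents non-negative utility.

Choose $i'\ne i$. Placing all jobs on $i'$ has value $Pb_{i'}$. Job sizes are at least $1$ and our ratio is at most $2$, so $W_i(x)=0$ for $x>2Pb_{i'}$. Between $b_i$ and this bound, $W_i$ can change only at a border or at another bid. The number of such points is polynomial in $|I|$ and $1/\varepsilon$. One run of the algorithm between each two consecutive points gives the integral exactly. ∎

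### A.2 Proof of Observation 4

Suppose that some object starts in the segment. The objects received then occupy an interval. Compared with the segment, this interval omits at most part of one object at the left end and adds at most part of one object at the right end. These two errors have opposite signs. If no object starts in the segment, then the segment is empty or lies inside a single object. ∎

### A.3 Proof of Claim 7

There are at most $(K+1)^D$ types. An exceptional bag is specified by at most $D(\nu+1)$ integers in $[0,K]$. Since $D$, $\nu$ and $\log K$ are polynomial in $1/\varepsilon$, there are $2^{\mathrm{poly}(1/\varepsilon)}$ patterns. The slices are found by evaluating the functions $F_a$ at the positions of the items.

Fix a pattern. The number $N_k$ of bags with announced level at least $k$ is an affine function of the variables. Hence the code is affine, and prescribing the announced levels adds only linear equations.

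For the cost, assume $r>r'$, since otherwise it is zero. Scale $\beta$ to be integral, and let $\Phi(N)=\beta_{r'+1}+\dots+\beta_{r'+N}$. The cost equals
$$\lambda^{\mathrm{lev}(L)}\Phi(r-r')+\sum_{k=\mathrm{lev}(L)+1}^{\mathrm{lev}(L')}(\lambda^k-\lambda^{k-1})\,\Phi(N_k).$$
The function $\Phi$ is convex, because $\beta$ is sorted. So when minimizing we may replace $\Phi(N_k)$ by an integer variable $\phi_k$, subject to
$$\phi_k\ge\Phi(j)+\beta_{r'+j+1}(N_k-j)\qquad\text{for }0\le j<r-r'.$$

The resulting program has $\mathrm{poly}(1/\varepsilon)$ variables, and its encoding length is polynomial in the input length and $1/\varepsilon$. Kannan's algorithm [17] solves an integer program with $q$ variables in time $q^{O(q)}$ times a fixed polynomial in its encoding length. We minimize the cost, then minimize the code subject to that cost, and take the best pattern. ∎

### A.4 Proof of Claim 10

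There are $O(\delta^{-1}\log(n/\delta))$ choices for each of $L_0$ and $L$, and $m+1$ choices for $r$. There are at most $1+2P/\mu\le1+4n^2/\delta^3$ choices for $B$.

A class has $O(T/\gamma)=O(RT^2/\delta^2)$ admissible counts, so there are $O(RT^2/\delta^2)^d$ vectors $u$. We have $R^d\le2^dn$ and $T^{2d}\le(2d)!\,e^T=(2d)!\cdot O(n^2)$. The number of vectors is therefore at most $2^{\mathrm{poly}(1/\varepsilon)}n^3$. Each pair of vertices is tested for an arc by Claim 7. ∎

### A.5 Proof of Claim 14

Give a job of layer $t$ the *price* $3^t$. Its size is at most $\frac{81}{80}6^t\Omega$. Consider a machine of layer $t$. Measure prices in units of $3^{t-1}$ and sizes in units of $\frac{81}{80}6^{t-1}\Omega$. Then a job of layer $t-1+i$ has price $3^i$, and its size is at most $2^i$ times its price. The machine needs work at least $8(1-\varepsilon)\cdot\frac{80}{81}>7.5$.

Suppose that its jobs have total price at most $5$. Then none is above layer $t$, and at most one is in layer $t$. If none is in layer $t$, their size is at most $5$. If one is in layer $t$ and at most one is in layer $t-1$, their size is at most $6+1+\frac12$. Both cases are impossible.

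So the price is at least $5$, with equality only for one job of layer $t$ and two of layer $t-1$. The total price of all jobs is exactly the sum of these lower bounds, and hence equality holds on every machine.

Let a machine with triple $(x;y,z)$ receive the label $x'$ from layer $t$ and the labels $y',z'$ from layer $t-1$. Put
$$U=6\cdot9^x+9^y+9^z,\qquad U'=6\cdot9^{x'}+9^{y'}+9^{z'}.$$
Its work is $6^{t-1}(8\Omega+U'+\theta)$, where $\theta\le8$ counts $6$ for a heavy job of layer $t$ and $1$ for each heavy job of layer $t-1$.

The work and the speed are multiples of $6^{t-1}$, and $\varepsilon$ times the speed is less than $6^{t-1}$. So the work is at least the speed, that is, $U'+\theta\ge U+2$. Both $U$ and $U'$ are multiples of $9$, which gives $U'\ge U$.

The sums of $6^{t-1}U'$ and of $6^{t-1}U$ over all machines are equal, because the jobs correspond to the slots. Hence $U'=U$ on every machine. In base $9$ these sums have no carries. The unique digit that is at least $6$ gives $x'=x$, and then $\{y',z'\}=\{y,z\}$.

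Finally, when the kinds are correct, the work is at least the speed exactly if $\theta\ge2$. This is the stated condition on heavy jobs, and it also proves the converse. ∎
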